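\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Types of Hopf-Galois structures on solvable extensions]{Finite groups which occur as the type of a Hopf-Galois structure on a solvable extension}
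\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simple and almost simple groups which occur as the type of a Hopf-Galois structure on a solvable Galois extension were determined by Tsang. We consider arbitrary finite groups. Under a hypothesis which concerns only the composition factors $\PSL_3(3)$ and $\PSL_3(4)$, we characterize the groups which occur on a solvable separable extension and, modulo their solvable radical, the groups which occur on a solvable Galois extension. Without this hypothesis, we show that the problem is NP-hard. For Galois extensions, we also classify the quasisimple groups which occur, and the simple groups $T$ such that every finite group built from $T$ and cyclic groups occurs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All groups in this paper are finite. For a group $N$, denote by $\lambda$ and $\rho$ its left and right regular representations in the symmetric group $\Perm(N)$, so that $\lambda(\eta)(x)=\eta x$ and $\rho(\eta)(x)=x\eta^{-1}$. The \emph{holomorph} of $N$ is the permutation group
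\[ \Hol(N)=\rho(N)\rtimes\Aut(N)=\lambda(N)\rtimes\Aut(N).\]

Let $E/k$ be a finite separable extension, and let $G$ be the Galois group of its normal closure, acting on the $k$-embeddings of $E$. The extension is \emph{solvable} if $G$ is solvable. By work of Greither and Pareigis \cite{GP} and Byott \cite{By96}, it has a Hopf-Galois structure of type $N$ exactly when $G$ is permutation isomorphic to a transitive subgroup of $\Hol(N)$. This subgroup is regular exactly when $E/k$ is Galois. The regular subgroups of $\Hol(N)$ are also the multiplicative groups of the skew braces with additive group $N$; see \cite{GV}.

Let us call $N$ \emph{admissible} if $\Hol(N)$ has a solvable regular subgroup, and \emph{weakly admissible} if it has a solvable transitive subgroup. Thus:
\begin{enumerate}[(1)]
\item $N$ is admissible if and only if it is the type of a Hopf-Galois structure on a solvable Galois extension, or equivalently, the additive group of a skew brace with solvable multiplicative group;
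\item $N$ is weakly admissible if and only if it is the type of a Hopf-Galois structure on a solvable separable extension.
\end{enumerate}

Solvable groups are admissible, and Byott \cite{By15} gave insolvable examples. Tsang raised the problem of finding all insolvable admissible groups \cite{Ts1,Ts2}, and solved it for simple groups. Write $\cL$ for the list
\[ \PSL_2(q)\ (q\geq4),\ \ \PSL_3(3),\ \ \PSL_3(4),\ \ \PSL_3(8),\ \ \PSU_3(8),\ \ \PSU_4(2),\ \ \mathrm{M}_{11}.\]

\begin{thm}[{\cite[Theorem 1.3]{Ts1}}]\label{thm:old}
A non-abelian simple group is admissible if and only if it belongs to $\cL$.
\end{thm}

She then showed in \cite{Ts2} that the admissible almost simple groups are those with socle in $\cL$, apart from five exceptions. More recently, Damele \cite{Da} constructed simple skew braces with solvable multiplicative group on direct powers of the groups in $\cL$. For a general weakly admissible group, the method of \cite{Ts1} and Kazarin's theorem on products of two solvable groups \cite{Ka} show that all non-abelian composition factors lie in $\cL$. This is far from sufficient. For example, we shall see that $A_6\wr C_2$ is not weakly admissible.

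Our aim is to give a criterion with no restriction on the radical or on the number of non-abelian chief factors. For $T\in\cL$, let $X(T)$ and $Y(T)$ be the sets of subgroups of $T$ of the shapes in the table below, where we regard $\PSL_2(5)$ as $\PSL_2(4)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|}\hline
T & X(T) & Y(T) & d(T)\\ \hline
\PSL_2(q),\ q\mbox{ even} & D_{2(q+1)} & q{:}(q-1) & 1\\
\PSL_2(q),\ q\equiv3\ (\mathrm{mod}\ 4) & D_{q+1} & q{:}\frac{q-1}{2} & 1\\
\PSL_2(q),\ q\equiv1\ (\mathrm{mod}\ 4),\ q\geq9 & D_{q+1} & q{:}\frac{q-1}{2} & 2\\
\PSL_3(3) & 13{:}3 & 3^2{:}\GL_2(3) & 1\\
\PSL_3(4) & 7{:}3 & 2^4{:}D_{10} & 6\\
\PSL_3(8) & 73{:}3 & 2^{3+6}{:}7^2 & 3\\
\PSU_3(8) & 19{:}3 & 2^{3+6}{:}21 & 9\\
\PSU_4(2) & 2^4{:}D_{10} & 3^{1+2}{:}\SL_2(3) & 1\\
\mathrm{M}_{11} & 11{:}5 & 3^2{:}SD_{16} & 1\\ \hline
\end{array}
\]
These subgroups are solvable and self-normalizing in $T$. Each of $X(T)$ and $Y(T)$ is one conjugacy class of $T$, except that for $T=\PSL_3(3),\PSL_3(4)$ the set $Y(T)$ consists of two classes, which are interchanged by the graph automorphism (see \cite[II.8]{Hu} and \cite{Atlas}). The last column gives the number of orbits of $T$ on the product of $X(T)$ with one class in $Y(T)$; see Proposition \ref{prop:local}.

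Now let $N$ be any group whose non-abelian composition factors lie in $\cL$. Fix a series of characteristic subgroups
\begin{equation}\label{eq:series}
1=N_0<N_1<\dots<N_s=N
\end{equation}
whose factors $L_i=N_i/N_{i-1}$ are characteristically simple, and let $\cT$ be the set of simple direct factors of the non-abelian $L_i$. An \emph{orientation} $\sigma$ is a choice of a conjugacy class $Y^\sigma(T)\subseteq Y(T)$ for each $T\in\cT$. There is only one orientation unless $\PSL_3(3)$ or $\PSL_3(4)$ occurs. The group $\Aut(N)$ acts on $\prod_{T\in\cT}(X(T)\times Y(T))$ by transport of structure, and we consider the subset
\[ F^\sigma(N)=\prod_{T\in\cT}\big(X(T)\times Y^\sigma(T)\big).\]

\begin{definition}
A group $N$ is \emph{tame} if, for each chief factor of the form $\PSL_3(3)^m$ or $\PSL_3(4)^m$, the permutation group induced by $N$ on its $m$ simple factors is solvable.
\end{definition}

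In particular, every group with at most four composition factors of each of these two kinds is tame. Write $\Rad(N)$ for the solvable radical of $N$. Our main result is the following.

\begin{thm}\label{thm:main}
For a tame group $N$, the following are equivalent.
\begin{enumerate}[$(a)$]
\item $N$ is weakly admissible.
\item The non-abelian composition factors of $N$ lie in $\cL$, and for some orientation $\sigma$, the set $F^\sigma(N)$ is contained in a single orbit of $\Aut(N)$.
\end{enumerate}
When $\Rad(N)=1$, they are also equivalent to:
\begin{enumerate}[$(a)$]\setcounter{enumi}{2}
\item $N\simeq M/\Rad(M)$ for some admissible group $M$.
\end{enumerate}
\end{thm}

The orbit condition in (b) is automatic when $d(T)=1$ for all $T\in\cT$, and it accounts for the five exceptions found by computer in \cite{Ts2}; see Remark \ref{rem:examples}. In particular, a tame group whose only non-abelian composition factor is $\PSL_3(3)$ is always weakly admissible. Without tameness, the same class of groups admits no efficient criterion unless $\mathrm{P}=\mathrm{NP}$.

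\begin{thm}\label{thm:NP}
It is NP-hard to decide whether a permutation group $N$, given by generators, is admissible, and also to decide whether it is weakly admissible. This remains so when $\Rad(N)=1$ and every non-abelian composition factor of $N$ is isomorphic to $\PSL_3(3)$.
\end{thm}

We also obtain two exact classifications for Galois extensions. The first extends Theorem \ref{thm:old} to quasisimple groups.

\begin{thm}\label{thm:QS}
A quasisimple group $N$ is admissible if and only if it is weakly admissible, and this happens precisely in the following cases:
\begin{enumerate}[$(a)$]
\item $N/Z(N)$ lies in $\cL$ and is not isomorphic to $\PSL_3(4)$;
\item $N/Z(N)\simeq\PSL_3(4)$, and the Sylow $2$-subgroup of $Z(N)$ is $1$, $C_2\times C_2$, or $C_4\times C_4$.
\end{enumerate}
\end{thm}

The second determines when Theorem \ref{thm:old} survives arbitrary group extensions. Let us say that $N$ is \emph{built from $T$} if all of its non-abelian composition factors are isomorphic to $T$.

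\begin{thm}\label{thm:all}
Let $T$ be a non-abelian simple group.
\begin{enumerate}[$(a)$]
\item Every group built from $T$ is admissible if and only if $T\simeq\mathrm{M}_{11}$ or $T\simeq\PSL_2(q)$ for some $q\not\equiv1\pmod 4$.
\item Every group built from $T$ is weakly admissible if and only if $T$ is as in $(a)$ or $T\simeq\PSU_4(2)$.
\end{enumerate}
\end{thm}

We stress that for Galois extensions, Theorem \ref{thm:main} determines the tame types only modulo their radical. We do not determine which radicals can occur. In Section \ref{sec:all} we exhibit a group $7^5{:}\PSU_4(2)$ which is weakly admissible but not admissible.

As in \cite{Ts1}, we translate the problem into one about products of two solvable subgroups, and we use the classification by Li and Xia \cite{LX} of such factorizations of almost simple groups. The main work is to pass from almost simple groups to all the factors of \eqref{eq:series} simultaneously, and the key step is Proposition \ref{prop:key}. The results we quote depend on the Classification of Finite Simple Groups, and some of them on computer calculations. No further computation is needed.

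\section{Preliminaries}

We write $\conj(\eta)=(x\mapsto\eta x\eta^{-1})$, and we identify a centerless group with its inner automorphism group. A factorization $P=AB$ is \emph{exact} if $A\cap B=1$. Standard facts about individual simple groups are taken from \cite{Atlas} and \cite[II.8]{Hu}.

Our first proposition is the transitive version of \cite[Corollary 2.2]{Ts1}.

\begin{prop}\label{prop:basic}
A group $N$ is weakly admissible if and only if $\Inn(N)\subseteq AB$ for some solvable subgroups $A,B$ of $\Aut(N)$. In this case, every quotient of $N$ by a characteristic subgroup is weakly admissible.
\end{prop}

\begin{proof}
Let $f,h:\Hol(N)\to\Aut(N)$ be the projections along $\rho(N)$ and $\lambda(N)$. For $\theta=\rho(\eta)\varphi$ with $\varphi\in\Aut(N)$, we have
\[ f(\theta)=\varphi,\quad h(\theta)=\conj(\eta)\varphi,\quad \theta(1)=\eta^{-1}.\]
Hence $\Inn(N)\subseteq h(G)f(G)$ for any transitive subgroup $G$. Conversely, given $A$ and $B$, the group $G=h^{-1}(A)\cap f^{-1}(B)$ is solvable because $\ker f\cap\ker h=\rho(Z(N))$. If $\conj(\eta)=ab^{-1}$ with $a\in A$ and $b\in B$, then $\rho(\eta)b\in G$, so $G$ is transitive. Finally, for a characteristic subgroup $R$, the group $\Hol(N)$ acts on $N/R$ through $\Hol(N/R)$.
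\end{proof}

\begin{prop}\label{prop:shrink}
Let $A,B$ be subgroups and $J$ a normal subgroup of some group, with $J\subseteq AB$. Then $A_1=A\cap BJ$ and $B_1=B\cap AJ$ satisfy
\[ A_1B_1=A_1J=B_1J,\quad A_1\cap J=A\cap J,\quad B_1\cap J=B\cap J.\]
In particular, $|J|$ divides $|A||B|$.
\end{prop}

\begin{proof}
By the modular law, both $A_1J$ and $B_1J$ equal $P=AJ\cap BJ$. If $ab\in J$ with $a\in A$ and $b\in B$, then $a\in A_1$ and $b\in B_1$. Thus $J\subseteq A_1B_1$, and $P=A_1J\subseteq A_1B_1\subseteq P$. The remaining claims are clear.
\end{proof}

The next construction is a variant of \cite[Remark 7.2]{By15} and \cite[Proposition 2.7]{Ts1}.

\begin{prop}\label{prop:exact}
If $P=AB$ is an exact factorization with $A,B$ solvable, then every normal subgroup $N$ of $P$ is admissible.
\end{prop}

\begin{proof}
The solvable group $G=\{(a,b)\in A\times B: aN=bN\}$ acts on $N$ by the maps $x\mapsto axb^{-1}$, which lie in $\Hol(N)$. The action is regular, since each element of $N$ equals $ab^{-1}$ for exactly one $(a,b)\in G$.
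\end{proof}

We shall use the following part of the classification of Li and Xia.

\begin{prop}[{\cite[Proposition 4.1 and Table 4.1]{LX}}]\label{prop:LX}
Let $P=HK$ be an almost simple group with socle $T$, where $H,K$ are solvable. Then $T\in\cL$, and the following hold up to interchanging $H$ and $K$.
\begin{enumerate}[$(a)$]
\item If $T=\PSL_2(q)$ with $q=p^f\equiv1\pmod4$ and $q\geq9$, then $H\cap T\leq D_{q+1}$, and a Sylow $p$-subgroup of $T$ is a normal subgroup of $K\cap T$.
\item If $T=\PSL_3(3)$, then $H\cap T$ is $13$ or $13{:}3$, and $K\cap T$ is $3^2{:}\GL_2(3)$ or its subgroup $\mathrm{A\Gamma L}_1(9)$.
\item If $T=\PSL_3(4),\PSL_3(8),\PSU_3(8)$, then $H\cap T\in X(T)$ and $K\cap T\in Y(T)$.
\item If $P=T=\PSU_4(2)$, then $H$ is $2^4{:}5$ or $2^4{:}D_{10}$, and $K=3^{1+2}{:}\SL_2(3)$.
\end{enumerate}
Conversely, the factorizations in $(d)$ exist, and each of $\PGaL_3(4)$ and $\PSU_3(8).3^2$ has an exact factorization by two solvable subgroups.
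\end{prop}

Call $T\in\cL$ \emph{special} if $d(T)>1$ or $T\simeq\PSL_3(3)$.

\begin{prop}\label{prop:local}
Let $T$ be a non-abelian simple group.
\begin{enumerate}[$(a)$]
\item Suppose that $T\subseteq HK$ for maximal solvable subgroups $H,K$ of $\Aut(T)$. Then $T\in\cL$. If $T$ is special, then one of $H\cap T$ and $K\cap T$ lies in $X(T)$ and the other lies in $Y(T)$.
\item If $T\in\cL$ and $Y^+$ is a class in $Y(T)$, then $T$ has $d(T)$ orbits on $X(T)\times Y^+$. For $T=\PSL_3(4)$, the stabilizer of $Y^+$ in $\Out(T)$ is $\PGaL_3(4)/T\simeq S_3$, and it permutes the six orbits regularly.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Proposition \ref{prop:shrink}, the conclusions of Proposition \ref{prop:LX} apply to $T$, $H\cap T$, and $K\cap T$. Let $T$ be special. It suffices to show that $H$ normalizes some $x\in X(T)$ and $K$ normalizes some $y\in Y(T)$. Indeed, $\Norm_{\Aut(T)}(x)$ is solvable and meets $T$ in $x$, so then $H\cap T=x$ by maximality, and likewise for $K$.

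There is nothing to prove in case (c) of Proposition \ref{prop:LX}. In case (b), take the normalizers in $T$ of $O_{13}(H\cap T)$ and $O_3(K\cap T)$. In case (a), the group $K$ normalizes $y=\Norm_T(O_p(K\cap T))$. Hence $H$ is transitive on $Y(T)$, and $q+1$ divides $|H|$. By Zsigmondy's theorem, $p^{2f}-1$ has a primitive prime divisor $r$. It divides $q+1$ and exceeds $2f=|\Out(T)|$, so it divides $|H\cap T|$. We may then take $x=\Norm_T(O_r(H\cap T))$.

(b) We count the orbits of a subgroup $x\in X(T)$ on $Y^+$. For $\PSL_2(q)$, the set $Y^+$ is the projective line. The cyclic subgroup of index two in $x$ is regular on it when $q$ is even, and has two regular orbits when $q$ is odd. In the latter case, the involutions of $T$ have fixed points exactly when $q\equiv1\pmod 4$. So $x$ preserves the two orbits if $q\equiv1\pmod4$, and is regular otherwise.

For $\PSL_3(3)$ we have $|Y^+|=13$, so $x$ is transitive. For $\PSU_4(2)$, use Proposition \ref{prop:LX}. In the other four cases, $x\cap y=1$ for all $y\in Y^+$. This follows from the exact factorization for $\PSU_3(8)$, and from coprimality of the orders for the rest. The number of orbits is then $|T|/(|x||y|)=d(T)$. Finally, the factorization of $\PGaL_3(4)$ shows that this group is transitive on $X(T)\times Y^+$.
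\end{proof}

\begin{prop}[Guralnick \cite{Gu}]\label{prop:Gur}
Let $C$ be a proper subgroup of prime power index $n$ in a non-abelian simple group $S$. Then one of the following holds:
\begin{enumerate}[$(a)$]
\item $S=A_n$ and $C=A_{n-1}$;
\item $S=\PSL_m(q)$ and $C$ is the stabilizer of a point or a hyperplane;
\item $(S,n)=(\PSL_2(11),11)$, $(\mathrm{M}_{11},11)$, or $(\mathrm{M}_{23},23)$;
\item $S=\PSU_4(2)$, $C=2^4{:}A_5$, and $n=27$.
\end{enumerate}
Only $\PSL_2(7)$ has proper subgroups of two different prime power indices, namely $7$ and $8$.
\end{prop}

Next, we pass from simple groups to their direct products. Let $L$ be a direct product of non-abelian simple groups. A \emph{system} on $L$ is a family $u=(u_S)$ of subgroups $u_S\leq\Aut(S)$, indexed by the simple factors $S$ of $L$. The group $\Aut(L)$, and hence $L$, acts on systems by $(\gamma u)_{\gamma(S)}=\gamma u_S\gamma^{-1}$. We call $u$ \emph{good} if each $u_S$ is solvable and self-normalizing in $\Aut(S)$.

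\begin{prop}\label{prop:systems}
Let $L$ be as above.
\begin{enumerate}[$(a)$]
\item Suppose that $\gamma\in\Aut(L)$ sends the systems $u^1,\dots,u^k$ to $v^1,\dots,v^k$, and that $u^j_S=v^j_S$ for all $j$ and all factors $S$ other than one factor $T$. Then some $\alpha\in\Aut(T)$ conjugates $u^j_T$ to $v^j_T$ for all $j$.
\item Let $u,v$ be good systems such that, for each $g\in L$, some automorphism of $L$ sends $(u,v)$ to $(u,gv)$. Then $T\subseteq u_Tv_T$ for every factor $T$.
\item Let $A,B\leq\Aut(L)$ be solvable with $L\subseteq AB$. Then there are an $A$-invariant system $u$ and a $B$-invariant system $v$, both consisting of maximal solvable subgroups, such that $T\subseteq u_Tv_T$ for every factor $T$. These systems are good.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $m\geq1$ be minimal with $\gamma^m(T)=T$. For each $S$, the map $\gamma$ carries $u^j_S$ to $v^j_{\gamma(S)}$, which equals $u^j_{\gamma(S)}$ unless $\gamma(S)=T$. Following the cycle of $T$, we see that $\alpha=\gamma^m|_T$ works.

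(b) For $t\in T$, the systems $v$ and $tv$ agree away from $T$. By (a), some $\alpha\in\Aut(T)$ normalizes $u_T$ and conjugates $v_T$ to $tv_Tt^{-1}$. Then $\alpha\in u_T$ and $\alpha^{-1}t\in v_T$.

(c) Pick one factor $T$ in each $A$-orbit, and let $u_T$ be a maximal solvable subgroup of $\Aut(T)$ containing the automorphisms induced by the stabilizer of $T$ in $A$. This extends uniquely to an $A$-invariant system $u$. Define $v$ from $B$ in the same way. Maximal solvable subgroups are self-normalizing, so $u,v$ are good. If $g=ab$ with $a\in A$ and $b\in B$, then $a$ sends $(u,v)$ to $(u,gv)$, and (b) applies.
\end{proof}

Finally, call a $P$-set $\Delta$ \emph{split} if it is isomorphic to a product $\Delta'\times\Delta''$ of $P$-sets, where $|\Delta'|$ is a power of $2$ and $|\Delta''|$ is a power of $3$. We write $R\backslash\Delta$ for the set of orbits of a subgroup $R$. Recall that in a transitive action, the orbit lengths of a subnormal subgroup divide the degree.

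\begin{prop}\label{prop:split}
Let $P$ act transitively on a split set $\Delta$.
\begin{enumerate}[$(a)$]
\item The $P$-set $R\backslash\Delta$ is split for every normal subgroup $R$ of $P$.
\item Some solvable subgroup of $P$ is transitive on $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The orbits of $R$ on $\Delta'$ and on $\Delta''$ have coprime lengths, so its orbits on $\Delta$ are their products. Thus $R\backslash\Delta\simeq(R\backslash\Delta')\times(R\backslash\Delta'')$, and the sizes of the two factors divide $|\Delta'|$ and $|\Delta''|$.

(b) We may assume that no proper subgroup of $P$ is transitive. Suppose that $R=\Rad(P)$ is proper, and let $M/R\simeq S^m$ be a minimal normal subgroup of $P/R$, with $S$ non-abelian simple. If $M$ acted non-trivially on both $R\backslash\Delta'$ and $R\backslash\Delta''$, then $S$ would have proper subgroups of $2$-power index and of $3$-power index, contrary to Proposition \ref{prop:Gur}. So there is a prime $p$ dividing $|S|$ such that all orbits of $M$ on $R\backslash\Delta$ have $p$-power length.

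Let $U/R$ be a Sylow $p$-subgroup of $M/R$. Then $U$ and $M$ have the same orbits on $\Delta$. The Frattini argument gives $P=M\,\Norm_P(U)$, so $\Norm_P(U)$ is transitive. But it is a proper subgroup, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $N$ be tame, with a series as in \eqref{eq:series}. Let $N^\infty$ be the last term of the derived series of $N$, and define normal subgroups of $\Aut(N)$ by
\[ J_i=\conj(N^\infty\cap N_i),\qquad J=J_s=\conj(N^\infty).\]
The group $J_i$ acts trivially on $L_j$ for $j>i$. If $L_i$ is abelian, then so is $J_i/J_{i-1}$. If $L_i$ is non-abelian, then $N^\infty\cap N_i$ maps onto $L_i$, and the action on $L_i$ identifies $J_i/J_{i-1}$ with $L_i$.

Suppose for the moment that the non-abelian composition factors of $N$ lie in $\cL$. By tameness, $N^\infty$ normalizes each $T\in\cT$ isomorphic to $\PSL_3(3)$ or $\PSL_3(4)$. It induces inner automorphisms on $T$, because $\Out(T)$ is solvable. Therefore
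\begin{equation}\label{eq:tame}
\mbox{$J$ fixes every orientation.}
\end{equation}
Fix an orientation $\sigma$, and write $F^\sigma(N)=X\times Y$, where $X=\prod_{T\in\cT}X(T)$ and $Y=\prod_{T\in\cT}Y^\sigma(T)$. We have:
\begin{equation}\label{eq:XY}
\mbox{$J$ is transitive on $X$ and on $Y$, with solvable point stabilizers.}
\end{equation}
Indeed, $J_i$ is transitive on the coordinates belonging to $L_i$ and fixes those belonging to $L_j$ for $j>i$, so we can adjust the coordinates for $i=s,\dots,1$ in turn. Also, if $H$ is a point stabilizer, then $(H\cap J_i)/(H\cap J_{i-1})$ is abelian or embeds in a product of members of the $X(T)$ or $Y(T)$.

Let $P$ be any subgroup of $\Aut(N)$ which contains $J$ and fixes $\sigma$. Let $F_i$ be the product of the sets $X(T)\times Y^\sigma(T)$ over the factors $T\in\cT$ of $L_i$; this is a point if $L_i$ is abelian. We consider the $P$-sets
\[ \Omega_i=J_i\backslash F_i,\qquad \Delta_i=J_i\backslash(F_1\times\dots\times F_i).\]
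Thus $\Delta_0$ is a point, $\Delta_s=J\backslash F^\sigma(N)$, and
\begin{equation}\label{eq:abelian}
\Delta_i=J_i\backslash\Delta_{i-1}\quad\mbox{when $L_i$ is abelian.}
\end{equation}

Each $\Omega_i$ is split. To see this, note that it is the product of the sets $T\backslash(X(T)\times Y^\sigma(T))$, which have size $d(T)$. So $|\Omega_i|$ is a power of $2$ or $3$ unless $T\simeq\PSL_3(4)$. For that group, fix a class $Y^+$. By Proposition \ref{prop:local}(b), we may write the set of six orbits as $S_3/C_3\times S_3/C_2$. Transport this decomposition to each factor $T$ by an isomorphism taking $Y^+$ to $Y^\sigma(T)$. Two such isomorphisms differ by an element of $\PGaL_3(4)$, so the resulting decomposition of $\Omega_i$ is preserved by $P$.

The following proposition shows that a non-abelian factor of the series cannot fuse the orbits left over by the factors below it.

\begin{prop}\label{prop:key}
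Suppose that $L_i$ is non-abelian and $\Delta_{i-1}$ is split. Suppose also that $u,v$ are good systems on $L_i$ with the following property:
\begin{itemize}
\item[$(*)$] for all $g\in L_i$ and $\delta,\delta'\in\Delta_{i-1}$, some $\gamma\in P$ sends $(u,v,\delta)$ to $(u,gv,\delta')$.
\end{itemize}
Then $\Delta_i\simeq\Delta_{i-1}\times\Omega_i$ as $P$-sets. In particular, $\Delta_i$ is split.
\end{prop}

\begin{proof}
Since $J_{i-1}$ acts trivially on $F_i$, we have $\Delta_i=J_i\backslash(\Delta_{i-1}\times F_i)$. So it is enough to prove that $L_i=J_i/J_{i-1}$ acts trivially on $\Delta_{i-1}$.

Suppose not. Then some simple factor $T$ of $L_i$ moves a point $\delta$ of a quotient $P$-set $\Delta'$ of $\Delta_{i-1}$ whose size is a power of a prime $p\in\{2,3\}$. By $(*)$, the group $P/J_{i-1}$ is transitive on $\Delta'$, and $T$ is subnormal in it. Hence the stabilizer $C=T_\delta$ has index $n=p^a>1$ in $T$. Since $T\in\cL$, Proposition \ref{prop:Gur} leaves three cases. In each we choose a prime $r$, which divides $|T|$ and $|\Aut(T)|$ exactly once.
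\[
\begin{array}{|l|c|c|c|}\hline
T & n & r & \mbox{order of a Sylow $r$-normalizer in }\Aut(T)\\ \hline
\PSL_2(q),\ q\mbox{ a Mersenne prime} & q+1 & q & q(q-1)\\
\PSL_2(8) & 9 & 7 & 42\\
\PSU_4(2) & 27 & 5 & 40\\ \hline
\end{array}
\]
In each case, the conjugacy class of $C$ in $T$ has size $n$ and is invariant under $\Aut(T)$.

Let $w$ be the system of stabilizers $w_S=S_\delta$, and let $t\in T$. By $(*)$ with $g=1$, some $\gamma\in P$ fixes $u,v$ and sends $\delta$ to $t\delta$. It then sends $(u,v,w)$ to $(u,v,tw)$. By Proposition \ref{prop:systems}(a), some element of $u_T\cap v_T$ conjugates $C$ to $tCt^{-1}$. Thus $u_T\cap v_T$ is transitive on the class of $C$, and $n$ divides both $|u_T|$ and $|v_T|$. On the other hand, $T\subseteq u_Tv_T$ by Proposition \ref{prop:systems}(b), so $r$ divides $|u_T|$ or $|v_T|$ by Proposition \ref{prop:shrink}. By Hall's theorem, $\Aut(T)$ has a solvable $\{p,r\}$-subgroup $Q$ of order divisible by $nr$.

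No entry in the last column is divisible by $n$. So the number of Sylow $r$-subgroups of $Q$ is a power of $p$ which exceeds $1$ and is congruent to $1$ modulo $r$. In the first case this is impossible, because any two Sylow $q$-subgroups generate $T$. In the second, the $3$-part of $|\Aut(T)|$ is $27$, and none of $3,9,27$ is $1$ modulo $7$. In the third, the $3$-part of $|\Aut(T)|$ is $81$, so $Q$ has order $405$ and has $81$ Sylow $5$-subgroups. Counting elements shows that its Sylow $3$-subgroup is normal. But a Sylow $3$-normalizer in $\Aut(T)$ has order $324$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of $(a)\Rightarrow(b)$]
By Propositions \ref{prop:basic} and \ref{prop:shrink}, there are solvable subgroups $A,B$ of $\Aut(N)$ such that
\[ P=AB=AJ=BJ\]
is a group. Applying Proposition \ref{prop:systems}(c) to each non-abelian $L_i$, we obtain an $A$-invariant family $u$ and a $B$-invariant family $v$ of maximal solvable subgroups, with $T\subseteq u_Tv_T$ for all $T\in\cT$. By Proposition \ref{prop:local}(a), each $T$ lies in $\cL$. For special $T$, exactly one of $u_T\cap T$ and $v_T\cap T$ lies in $Y(T)$, and we let $Y^\sigma(T)$ be its class. This defines an orientation $\sigma$.

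We claim that $P$ fixes $\sigma$. Partition the special members of $\cT$ into the set $\cT_A$ of those with $u_T\cap T\in Y(T)$ and the set $\cT_B$ of those with $v_T\cap T\in Y(T)$. Then $A$ preserves $\cT_A$ and $B$ preserves $\cT_B$, so both groups preserve both sets. The restriction of $\sigma$ to $\cT_A$ is fixed by $A$, and hence by $P=AJ$ in view of \eqref{eq:tame}. Similarly, its restriction to $\cT_B$ is fixed by $P=BJ$. This proves the claim.

We now show by induction on $i$ that
\[ \mbox{$\Delta_i$ is split, and $D_i=AJ_i\cap BJ_i$ is transitive on $\Delta_i$.}\]
This is trivial for $i=0$. If $L_i$ is abelian, the inductive step follows from \eqref{eq:abelian}, Proposition \ref{prop:split}(a), and $D_{i-1}\leq D_i$.

Let $L_i$ be non-abelian, and restrict $u,v$ to $L_i$. Both systems are fixed by $D_{i-1}$, because $J_{i-1}$ acts trivially on $L_i$. Given $g\in J_i$ and $\delta,\delta'\in\Delta_{i-1}$, write $g=ab$ with $a\in A$ and $b\in B$, and note that $a=gb^{-1}\in D_i$. By induction, there is $c\in D_{i-1}$ with $c\delta=a^{-1}\delta'$. Then
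\begin{equation}\label{eq:move}
ac\in D_i\quad\mbox{sends}\quad(u,v,\delta)\quad\mbox{to}\quad(u,gv,\delta').
\end{equation}
So $(*)$ holds, and $\Delta_i\simeq\Delta_{i-1}\times\Omega_i$ is split by Proposition \ref{prop:key}.

If $\Omega_i$ is a point, then transitivity is clear. Otherwise the factors of $L_i$ are special, and each pair $(u,gv)$ determines a point $\omega(u,gv)$ of $\Omega_i$. Its coordinate at $T$ is the $T$-orbit of the pair formed, in the appropriate order, by $u_T\cap T$ and $(gv)_T\cap T$. Every point of $\Omega_i$ arises from some $g$, since $T$ is transitive on each of $X(T)$ and $Y^\sigma(T)$. The element in \eqref{eq:move} sends $(\delta,\omega(u,v))$ to $(\delta',\omega(u,gv))$, so $D_i$ is transitive on $\Delta_i$. This completes the induction.

For $i=s$, we find that $P$ is transitive on $J\backslash F^\sigma(N)$. As $P$ contains $J$, it is transitive on $F^\sigma(N)$.
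\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(a)$]
Let $P$ be the stabilizer of $\sigma$ in $\Aut(N)$. It contains $J$ by \eqref{eq:tame}. An automorphism which sends one point of $F^\sigma(N)$ to another must fix $\sigma$, so $P$ is transitive on $F^\sigma(N)$ and on every $\Delta_i$.

We show by induction that each $\Delta_i$ is split. If $L_i$ is abelian, use \eqref{eq:abelian} and Proposition \ref{prop:split}(a). Otherwise, choose a point $(x_T,y_T)_T$ of $F_i$, and let $u_T$ and $v_T$ be the normalizers of $x_T$ and $y_T$ in $\Aut(T)$. These systems are good, and they satisfy $(*)$ because $P$ is transitive on $\Delta_{i-1}\times F_i$. So Proposition \ref{prop:key} applies.

Now apply Proposition \ref{prop:split}(b) to the action of $P/J$ on $\Delta_s$. We obtain a group $Q$ with $J\leq Q\leq P$ such that $Q/J$ is solvable and $Q$ is transitive on $X\times Y$. For $x\in X$ and $y\in Y$, we then have $Q=Q_xQ_y$. Put $\widehat Q=Q\,\Inn(N)$. This group acts on $X$, and $\widehat Q/J$ is solvable. By \eqref{eq:XY}, the stabilizers $A=\widehat Q_x$ and $B=Q_y$ are solvable, and
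\[ \Inn(N)\leq\widehat Q=AJ\subseteq AQ_xQ_y=AB.\]
Hence $N$ is weakly admissible by Proposition \ref{prop:basic}.
\end{proof}

\begin{proof}[Proof of $(a)\Leftrightarrow(c)$]
Assume that $\Rad(N)=1$. Proposition \ref{prop:basic} shows that (c) implies (a). Conversely, assume (a). By Propositions \ref{prop:basic} and \ref{prop:shrink}, the group $N=\Inn(N)$ is normal in a group $P=AB$ with $A,B$ solvable. We make this factorization exact by means of the Krasner--Kaloujnine embedding \cite{KK}.

Put $D=A\cap B$ and $\Lambda=P/B$. The wreath product $\widetilde P=D^\Lambda\rtimes P$ acts on $D\times\Lambda$, with $P$ acting on the second coordinate and $\varphi\in D^\Lambda$ acting by $(d,\ell)\mapsto(\varphi(\ell)d,\ell)$. The stabilizer $\widetilde B$ of $(1,B)$ lies in $D^\Lambda\rtimes B$, so it is solvable.

Choose a representative $a_\ell\in A$ of each coset $\ell\in\Lambda$, and identify $D\times\Lambda$ with $A$ via $(d,\ell)\mapsto a_\ell d$. Left multiplication by $a\in A$ becomes
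\[ (d,\ell)\longmapsto(a_{a\ell}^{-1}aa_\ell\cdot d,\ a\ell),\qquad\mbox{where }a_{a\ell}^{-1}aa_\ell\in D.\]
This permutation is induced by a unique element $\widetilde a$ of the coset $aD^\Lambda$. By uniqueness, the $\widetilde a$ form a subgroup $\widetilde A\simeq A$, and it acts regularly. Hence $\widetilde P=\widetilde A\widetilde B$ is exact. By Proposition \ref{prop:exact}, the normal subgroup $M=D^\Lambda\rtimes N$ is admissible, and clearly $\Rad(M)=D^\Lambda$.
\end{proof}

\begin{remark}\label{rem:examples}
If $N$ is tame and $d(T)=1$ for all $T\in\cT$, then the proof of \eqref{eq:XY} shows that $J$ is transitive on $F^\sigma(N)$. So $N$ is weakly admissible.

If $N$ is almost simple with socle $T$, then $\Aut(N)/T$ is the normalizer of $N/T$ in $\Out(T)$, and condition (b) forces its order to be divisible by $d(T)$. For $T=\PSL_3(4)$, this rules out the three classes of non-normal subgroups of $\Out(T)\simeq D_{12}$. For $T=\PSU_3(8)$, it rules out the subgroups $C_2$ and $C_6$ of $\Out(T)\simeq C_3\times S_3$. These are the five exceptions of \cite{Ts2}.
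\end{remark}

\section{Proof of Theorem \ref{thm:NP}}

In this section $T=\PSL_3(3)=\SL_3(3)$ and $W=\Aut(T)=T\rtimes\langle\tau\rangle$. Here $\tau$ is the inverse transpose map followed by conjugation by the antidiagonal permutation matrix. The group $W$ has one class of involutions inside $T$ and one outside $T$. The Sylow $2$-subgroups of $T$ are semidihedral of order $16$. The members of $X(T)$ have normalizer $13{:}6$ in $W$, and those of $Y(T)$ are self-normalizing in $W$. In particular, there is an exact factorization
\begin{equation}\label{eq:W}
W=A_0B_0,\qquad |A_0|=26,\quad |A_0\cap T|=13,\quad B_0\in Y(T).
\end{equation}

Let $U$ be the group of upper unitriangular matrices, and put
\[ t=\mathrm{diag}(-1,1,-1),\qquad H_0=U\langle\tau\rangle,\qquad H=U\langle\tau,t\rangle.\]
We have $\Norm_W(U)=U\rtimes D$, where $D\simeq D_8$ is generated by $\tau$ and the diagonal matrices, and $Z(D)=\langle t\rangle$. The group $D$ acts faithfully on $U/Z(U)$, and $\tau$ inverts $Z(U)$. It follows that
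\begin{equation}\label{eq:H}
\Norm_W(H_0)=H,\qquad \Cent_W(H_0)=1.
\end{equation}
Let $\chi:H\to\Aut(T)$ be the homomorphism with kernel $H_0$ and image $\langle\tau\rangle$.

Let $\mathcal{H}$ be a hypergraph on a finite vertex set $I$, whose edges are distinct non-empty subsets of size at most three. Assume that every vertex lies in an edge and that $\mathcal{H}$ has no non-trivial automorphism. Put $K=W^I$. For each edge $e$, define
\[ H_e=\{k\in K:\mbox{there is $h\in H$ with $k_i=h$ for all $i\in e$}\},\qquad \chi_e(k)=\chi(h).\]
Let $L_e$ be the base group of the twisted wreath product defined by $\chi_e$. Thus $L_e$ is a direct product of copies of $T$, which $K$ permutes as it permutes $K/H_e$, and $H_e$ acts on its own copy through $\chi_e$. Set
\[ L=\prod_eL_e,\qquad N_{\mathcal H}=L\rtimes K.\]
Since $H$ is core-free in $W$, the kernel of the action of $K$ on the set of simple factors of $L_e$ is $W^{I\setminus e}$. Hence $L$ has trivial centralizer, the $L_e$ are the minimal normal subgroups of $N_{\mathcal H}$, and $\Rad(N_{\mathcal H})=1$.

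Recall that $\mathcal H$ is \emph{$2$-colorable} if its vertices can be colored with two colors so that no edge is monochromatic.

\begin{prop}\label{prop:hyper}
If $\mathcal H$ is $2$-colorable, then $N_{\mathcal H}$ is admissible. Otherwise $N_{\mathcal H}$ is not weakly admissible.
\end{prop}

\begin{proof}
Write $N=N_{\mathcal H}$. Given a coloring with no monochromatic edge, let $(A_i,B_i)$ be $(A_0,B_0)$ or $(B_0,A_0)$ according to the color of $i\in I$. Then $A^*=\prod A_i$ and $B^*=\prod B_i$ factorize $K$ exactly.

Suppose that an element $k$ of $A^*$ or $B^*$ normalizes a simple factor of $L_e$. Then $k$ lies in a conjugate of $H_e$, so the $k_i$ with $i\in e$ are conjugate in $W$. One of them lies in $A_0$ and another in $B_0$, so they are all trivial by \eqref{eq:W}. Hence $k$ centralizes $L_e$. We may therefore choose a subgroup of order $13$ in each simple factor $S$ of $L$ so that their product $L_A$ is normalized by $A^*$. Likewise, we may choose a member of each $Y(S)$ so that their product $L_B$ is normalized by $B^*$. Then $N=(L_AA^*)(L_BB^*)$ is an exact factorization by solvable subgroups, and Proposition \ref{prop:exact} applies.

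For the converse, we first describe $\Aut(N)$. An automorphism $\alpha$ of $N$ permutes the $L_e$, and it permutes the minimal normal subgroups $T_i$ $(i\in I)$ of $K=N/L$. We have $i\in e$ exactly when $T_i$ permutes the factors of $L_e$ non-trivially. So $\alpha$ induces an automorphism of $\mathcal H$, and therefore normalizes every $L_e$ and every $T_i$. Since $K=\prod\Aut(T_i)$, it follows that $\alpha$ acts on $K$ as conjugation by a unique element $\pi(\alpha)$. The homomorphism $\pi:\Aut(N)\to K$ maps $\Inn(N)$ onto $K$.

Let $\Sigma_e$ be the set of pairs $(S,Y^+)$, where $S$ is a simple factor of $L_e$ and $Y^+$ is a class in $Y(S)$. As a $K$-set, it is $K/\ker\chi_e$. By \eqref{eq:H}, the normalizer of $\ker\chi_e$ in $K$ is $H_e$. So the centralizer of $K$ in $\Perm(\Sigma_e)$ has order two, and it is generated by the map $z_e$ which interchanges the two classes for every $S$. The automorphism $\conj(\pi(\alpha))^{-1}\alpha$ is trivial on $N/L$, so its action on $\Sigma_e$ commutes with $K$. Thus
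\begin{equation}\label{eq:sign}
\mbox{$\alpha$ acts on $\Sigma_e$ as $\pi(\alpha)$ or as $\pi(\alpha)z_e$.}
\end{equation}
Say that a permutation of $\Sigma_e$ \emph{reverses} $S$ if it interchanges the two pairs with first entry $S$.

Now suppose that $\Inn(N)\subseteq AB$ with $A,B\leq\Aut(N)$ solvable. Then $K=\pi(A)\pi(B)$, so the $i$th projections $A_i,B_i$ of $\pi(A),\pi(B)$ satisfy $W=A_iB_i$. By Proposition \ref{prop:local}(a), one of them lies in a group $13{:}6$ and the other in a member of $Y(T)$. The $2$-parts of $|13{:}6|$, $|B_0|$, and $|W|$ are $2$, $16$, and $32$. Comparing $2$-parts in $K=\pi(A)\pi(B)$, we find that $\{|A_i|_2,|B_i|_2\}=\{2,16\}$, that $\pi(A)$ contains a Sylow $2$-subgroup of $\prod A_i$, and similarly for $B$. Color $i$ by the value of $|A_i|_2$, and suppose that an edge $e$ is monochromatic.

Let $u,v$ be the systems on $L_e$ given by Proposition \ref{prop:systems}(c). For each factor $S$, exactly one of $u_S,v_S$ lies in $Y(S)$. The set of $S$ with $u_S\in Y(S)$ is $A$-invariant and its complement is $B$-invariant. So it is invariant under $\Inn(N)$, which is transitive on the factors. Interchanging $A$ and $B$ if necessary, we may assume that $u_S\in Y(S)$ for all $S$. Then no element of $A$ reverses a factor of $L_e$. There are two cases.
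\begin{itemize}
\item Suppose that $|A_i|_2=16$ for all $i\in e$. Choose $\alpha\in A$ such that $\pi(\alpha)_i$ has order $4$ for all $i\in e$. Then $\pi(\alpha^2)$ is conjugate in $K$ to an element whose coordinates in $e$ all equal $t$. As $\chi(t)\neq1$, it reverses a factor. By \eqref{eq:sign}, so does $\alpha^2$.
\item Suppose that $|A_i|_2=2$ for all $i\in e$. Choose $\alpha\in A$ such that $\pi(\alpha)_i$ is an involution, necessarily outside $T$, for all $i\in e$. Then $\pi(\alpha)$ is conjugate to an element whose coordinates in $e$ all equal $t\tau$, and to one whose coordinates in $e$ all equal $\tau$. As $\chi(t\tau)\neq1$ and $\chi(\tau)=1$, each of $\pi(\alpha)$ and $\pi(\alpha)z_e$ reverses a factor. By \eqref{eq:sign}, so does $\alpha$.
\end{itemize}
Both cases are impossible. By Proposition \ref{prop:basic}, we have shown that $\mathcal H$ is $2$-colorable whenever $N$ is weakly admissible.
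\end{proof}

By a theorem of Lov\'asz \cite{Lo}, it is NP-complete to decide whether a $3$-uniform hypergraph is $2$-colorable. Given such a hypergraph, delete its isolated vertices and number the others $1,\dots,n$. Attach to vertex $i$ a path with $i$ new vertices, using edges of size two. This does not affect $2$-colorability, and the resulting hypergraph $\mathcal H$ has no non-trivial automorphism.

The group $N_{\mathcal H}$ acts faithfully on the union of the sets $Y(S)$ over the simple factors $S$ of $L$. This union has at most $26|W|^3$ points for each edge. The action on the points belonging to $e$ involves only $L_e$ and at most three coordinates of $K$, so generators can be written down in polynomial time. Theorem \ref{thm:NP} now follows from Proposition \ref{prop:hyper}.

\section{Proof of Theorem \ref{thm:QS}}

Let $N$ be quasisimple and put $T=N/Z(N)$. Then $N$ is tame, and by Theorem \ref{thm:main} we may assume that $T\in\cL$. Write $N$ as the quotient of the universal cover of $T$ by a subgroup $Z_0$ of the Schur multiplier. The natural map $\Aut(N)\to\Aut(T)$ is injective, and its image is the stabilizer of $Z_0$; see \cite[Section 5.1]{GLS}.

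The Schur multiplier of $T\in\cL$ is cyclic unless $T\simeq\PSL_3(4)$. In that case it is $C_4\times C_4\times C_3$, and the elements of order $3$ in $\Out(T)$ act non-trivially on $C_4\times C_4$; see \cite[Sections 6.1 and 6.3]{GLS}. Such an element acts irreducibly on both the Frattini subgroup and the Frattini quotient of $C_4\times C_4$. So it stabilizes only the trivial subgroup, the Frattini subgroup, and the whole group. These three are characteristic, and they are the only subgroups with quotient $C_4\times C_4$, $C_2\times C_2$, or $1$.

In cases (a) and (b) of the theorem, the subgroup $Z_0$ is therefore invariant under $\Aut(T)$. Then $\Hol(N)\to\Hol(T)$ is surjective with kernel $\rho(Z(N))$. By Theorem \ref{thm:old}, the group $\Hol(T)$ has a solvable regular subgroup. Its preimage is solvable and has order $|N|$. It is transitive on $N$, since it is transitive on $N/Z(N)$ and contains $\rho(Z(N))$. Hence $N$ is admissible.

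In the remaining cases, $T\simeq\PSL_3(4)$ and $|\Out(N)|$ is prime to $3$. For either orientation $\sigma$, no subgroup of $\Out(N)$ can be transitive on the six orbits of $T$ on $F^\sigma(N)$. By Theorem \ref{thm:main}, the group $N$ is not weakly admissible.

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

If $T\notin\cL$, then $T$ itself is not weakly admissible. For $T\in\cL$, the theorem follows from four statements.
\begin{enumerate}[(1)]
\item If $T=\mathrm{M}_{11}$, or $T=\PSL_2(q)$ with $q\not\equiv1\pmod4$, then every group built from $T$ is admissible.
\item If $d(T)>1$, then $T\wr C_2$ is not weakly admissible.
\item Some group built from $\PSL_3(3)$ is not weakly admissible.
\item Every group built from $\PSU_4(2)$ is weakly admissible, but not all of them are admissible.
\end{enumerate}

\begin{proof}[Proof of $(1)$]
This is a standard lifting of Hall subgroups. Let $N$ be built from $T$. The numbers $|X(T)|$ and $|Y(T)|$ are $144$ and $55$, or $q(q-1)/2$ and $q+1$, so they are coprime. By \eqref{eq:XY}, the stabilizers $N_x$ and $N_y$ of points $x\in X$ and $y\in Y$ are solvable, and they have the coprime indices $|X|$ and $|Y|$. Let $\varpi$ be the set of primes dividing $|Y|$. A Hall $\varpi$-subgroup of $N_x$ and a Hall $\varpi'$-subgroup of $N_y$ are Hall subgroups of $N$, so they factorize $N$ exactly. Now apply Proposition \ref{prop:exact}.
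\end{proof}

\begin{proof}[Proof of $(2)$]
The group $N=T\wr C_2$ is tame, and $\Aut(N)$ is its normalizer in $\Aut(T)\wr C_2$. Hence $\Aut(N)/T^2=\Out(T)\times C_2$, with $\Out(T)$ embedded diagonally. If $N$ were weakly admissible, then by Theorem \ref{thm:main} a subgroup of this group would be transitive on $T^2\backslash F^\sigma(N)$, which has $d(T)^2$ points. For $T=\PSL_3(4)$ this is impossible, since $2|\Out(T)|=24<36$. In the other cases, the set is the square of $T\backslash(X(T)\times Y(T))$, and its diagonal is a proper invariant subset.
\end{proof}

\begin{proof}[Proof of $(3)$]
Apply Proposition \ref{prop:hyper} to the hypergraph with one vertex and one edge.
\end{proof}

\begin{proof}[Proof of $(4)$]
The first claim follows from Remark \ref{rem:examples}. The group $T=\PSU_4(2)$ has two irreducible characters of degree $5$, with values in $\mathbb{Q}(\sqrt{-3})$, which are interchanged by its outer automorphisms. Since $7\nmid|T|$ and $7\equiv1\pmod3$, either character gives a $5$-dimensional $\mathbb{F}_7T$-module $V$ which is not isomorphic to its twist by an outer automorphism. So every automorphism of $N=V\rtimes T$ induces an inner automorphism of $N/V=T$. Thus $\Hol(N)$ acts on $N/V$ through $\lambda(T)\rho(T)\simeq T\times T$.

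Suppose that $G\leq\Hol(N)$ is solvable and regular. A Hall $7'$-subgroup $G_0$ has order $|T|$. Its index in $G$ is prime to $|T|$, so it is transitive, and hence regular, on $N/V$. We may thus view $G_0$ as a subgroup of $T\times T$, and its two projections $H,K$ satisfy $T=HK$. By Proposition \ref{prop:LX}(d), up to order we have $|H|\in\{80,160\}$ and $K=3^{1+2}{:}\SL_2(3)$. The abelianization of $K$ is a $3$-group, so the solvable groups $H$ and $K$ have no non-trivial common quotient. Goursat's lemma gives $G_0=H\times K$. But then $|G_0|\geq80\cdot648=2|T|$, which is a contradiction. Hence $N$ is not admissible.
\end{proof}

\end{document}
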